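\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\MakeUppercase{Bounded-Degree Planar and Minor-Free Graphs Have Product Structure with Two Bounded-Degree Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every planar graph is contained in the strong product of a graph of bounded treewidth and a path. Dujmovi\'c, Joret, Micek, Morin and Wood showed that the first factor may be forced to have large degree even when the planar graph has maximum degree $5$. We show that bounded-degree product structure is nevertheless possible, with both factors of treewidth $1$. Specifically, every planar graph of maximum degree $\Delta$ is contained in $T_1\boxtimes T_2\boxtimes K_c$, where $T_1$ and $T_2$ are trees of maximum degree at most $c=\Delta^{O(1)}$. The same holds for graphs excluding any fixed minor, with $c$ depending on $\Delta$ and the minor. In the language of coarse geometry, every connected bounded-degree graph excluding a finite minor has a regular map to the product of two $3$-regular trees. Both results come from a geometric theorem that places graphs represented by balls in $\R^d$ in a product of $d$ bounded-degree trees and a bounded clique. The number of trees is optimal in every case.
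\end{abstract}

\section{Introduction}

A product structure theorem describes the graphs in a complicated class as subgraphs of strong products\footnote{The \emph{strong product} $G_1\boxtimes\cdots\boxtimes G_d$ has vertex-set $V(G_1)\times\cdots\times V(G_d)$. Two distinct tuples are adjacent if they are equal or adjacent in every coordinate. We write $G\subseteq G'$, and say that $G$ is \emph{contained} in $G'$, if $G'$ has a subgraph isomorphic to $G$.} of simple graphs. The central example \cite{DJMMUW} says that every planar graph is contained in $H\boxtimes P\boxtimes K_3$, where $P$ is a path and $H$ has treewidth\footnote{A \emph{tree decomposition} of $G$ assigns a \emph{bag} $C_x\subseteq V(G)$ to each node $x$ of a tree, so that each edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Its \emph{width} is one less than the size of its largest bag, and the \emph{treewidth} of $G$ is the smallest possible width.} at most $3$. Bounded-degree graphs excluding any fixed minor have a similar description \cite{DEMWW}, and it was recently shown that treewidth $3$ suffices for these as well, at the cost of a larger clique \cite{DHMW}.

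In all of these theorems the product can have unbounded degree even when the graph it describes does not. Dujmovi\'c, Joret, Micek, Morin and Wood \cite{DJMMW} proved that this is unavoidable. They found planar graphs of maximum degree $5$ that lie in no product $H\boxtimes P\boxtimes K_c$ in which $c$, the treewidth of $H$ and the degree of $H$ are all bounded. Their proof relies on one factor being a path, so it leaves a basic question unanswered:
\begin{quote}
Is every bounded-degree planar graph contained in the strong product of two graphs that both have bounded treewidth and bounded degree?
\end{quote}
We prove that it is. Apart from a clique, both factors can even be trees.

\begin{thm}\label{planar}
Every planar graph of maximum degree $\Delta\ge2$ is contained in $T_1\boxtimes T_2\boxtimes K_c$ for some trees $T_1$ and $T_2$ of maximum degree at most $c$, where $c=\Delta^{O(1)}$. The same holds for graphs of Euler genus $g$, with an exponent that depends only on $g$.
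\end{thm}

\begin{thm}\label{minor}
For every graph $X$ and integer $\Delta$ there is an integer $c$ such that every $X$-minor-free graph of maximum degree at most $\Delta$ is contained in $T_1\boxtimes T_2\boxtimes K_c$ for some trees $T_1$ and $T_2$ of maximum degree at most $c$.
\end{thm}

The form of these statements cannot be improved, even for planar graphs. One tree is not enough, since grids have unbounded treewidth. Neither tree can be required to be a path \cite{DJMMW}. The trees may need degree at least $\sqrt{\Delta-1}$, as is seen by comparing the sizes of balls in the product and in a complete $(\Delta-1)$-ary tree. Finally, the bound on $\Delta$ is needed even if the trees are allowed unbounded degree. Distel, Hendrey, Karol, Wood and Yip \cite{DHKWY} showed that two trees and a bounded clique do not suffice for all planar graphs. Liu, Norin and Wood \cite{LNW} showed that $K_t$-minor-free graphs need a factor of treewidth at least $t-5$ in products $H_1\boxtimes H_2\boxtimes K_c$ with $c$ bounded.

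The closest earlier results come from coarse geometry. A map between connected bounded-degree graphs is \emph{regular} \cite{BST} if it is Lipschitz and its fibres have bounded size. By K\"onig's Lemma, Theorem~\ref{minor} extends to connected infinite graphs, with both factors equal to the infinite $c$-regular tree. Hence every connected bounded-degree graph that excludes a finite minor has a regular map to the product of two $3$-regular trees. For the hyperbolic plane such a map is given by a theorem of Buyalo, Dranishnikov and Schroeder \cite{BDS}, which embeds $\mathbb{H}^n$ quasi-isometrically in a product of $n$ binary trees. Hume, Mackay and Tessera \cite{HMT} showed that, for $\mathbb{H}^2$, neither tree can be replaced by a space of polynomial growth. For general bounded-degree planar graphs, known results give \emph{three} trees: a circle packing yields a regular map to $\mathbb{H}^3$, to which \cite{BDS} applies. In the related problem of constant-stretch tree covers, three trees are in fact necessary for planar graphs \cite{LPTT}.

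Theorems~\ref{planar} and~\ref{minor} are deduced from a result about bounded-ply systems of balls, in the sense of Miller, Teng, Thurston and Vavasis \cite{MTTV}. For an integer $k\ge1$, a \emph{$k$-representation} of a graph $G$ in $\R^d$ assigns to each vertex $v$ an open ball $B_v$, with centre $z_v$ and radius $r_v>0$, so that
\begin{enumerate}[label=(\roman*),nosep]
\item no point lies in more than $k$ of the balls; and
\item $r_u\le kr_v$ and $|z_u-z_v|\le kr_v$ whenever $u$ and $v$ are adjacent.
\end{enumerate}

\begin{thm}\label{balls}
For all $d,k\ge1$ there is an integer $c$ such that every graph with a $k$-representation in $\R^d$ is contained in $T_1\boxtimes\cdots\boxtimes T_d\boxtimes K_c$ for some trees $T_1,\ldots,T_d$ of maximum degree at most $c$.
\end{thm}

The $d$-dimensional grids have $2$-representations in $\R^d$. They require $d$ trees, because asymptotic dimension is monotone under regular maps \cite{BST}.

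\section{Proof of Theorem~\ref{balls}}

From now on the graphs to be embedded are finite and simple. We write $|\cdot|$ for the Euclidean norm and for the length of a word, and $\|\cdot\|$ for the $\ell_1$-norm. In this section, constants hidden by $O(\cdot)$ depend only on $d$, $k$ and any subscripts shown.

\subsection{Labellings}

A \emph{$(d,c)$-labelling} of $G$ is a map from $V(G)$ to $V(T_1)\times\cdots\times V(T_d)$, for some trees $T_i$ of maximum degree at most $c$, such that adjacent vertices have equal or adjacent images in every coordinate and each value is taken at most $c$ times. Such a map exists exactly when $G\subseteq T_1\boxtimes\cdots\boxtimes T_d\boxtimes K_c$. Let $\theta_d(G)$ be the least $c\ge2$ for which $G$ has a $(d,c)$-labelling.

For positive integers $L$ and $m$, an \emph{$(L,m)$-map} from $G$ to $G'$ is a map $V(G)\to V(G')$ that sends adjacent vertices to vertices at distance at most $L$ and takes each value at most $m$ times. The following standard coarsening argument allows us to stretch edges by a constant.

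\begin{lem}\label{stretch}
If there is an $(L,m)$-map from $G$ to $G'$, then $\theta_d(G)\le m\,\theta_d(G')^{2dL+1}$.
\end{lem}

\begin{proof}
Let $T$ be a rooted tree of maximum degree at most $c:=\theta_d(G')$. Send each node whose depth is in $[jL,(j+1)L)$ to the pair $(j,a)$, where $a$ is its ancestor of depth $\max\{j-1,0\}L$. These pairs form a tree $T'$ in which the parent of $(j,a)$, for $j\ge1$, is the unique pair $(j-1,a')$ such that $a'$ is $a$ or an ancestor of $a$. Both the degree of $T'$ and the sizes of the fibres are at most $c^{2L}$.

If two nodes of $T$ are at distance at most $L$ and the deeper one is sent to $(j,a)$, then both descend from $a$. Their images are therefore equal or adjacent. Apply this to each tree of a $(d,c)$-labelling of $G'$, and compose the maps.
\end{proof}

\subsection{Meshes}

Let $\Omega\subset\R^d$ be a closed cube of side $\Lambda$, and let $h:\Omega\to(0,\Lambda]$ be $1$-Lipschitz. We need a triangulation of $\Omega$ whose simplices are well shaped and have size about $h$. The construction is the usual one from quadtree meshing; see \cite{BEG}.

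\begin{lem}\label{mesh}
There is a constant $\gamma=\gamma(d)\in(0,1)$ such that $\Omega$ has a finite triangulation with the following property. For every $d$-simplex $\sigma$ and every $z\in\sigma$, we have $\diam\sigma\le h(z)/10$, and $\sigma$ contains the ball of radius $\gamma h(z)$ about its centroid.
\end{lem}

\begin{proof}
Tile $\Omega$ by the maximal dyadic subcubes $Q$ with $10\diam Q\le\min_Q h$. Each tile has a parent, and the parent fails this test, so $10\diam Q\le h<22\diam Q$ on $Q$. Thus intersecting tiles have sides within a factor $2$ of each other.

The \emph{cell} of a point $z$ is the relatively open face containing $z$ of a smallest tile $Q$ containing $z$. No point of this cell lies in a smaller tile $Q'$. Otherwise the dyadic ancestor of $Q'$ with the same size as $Q$ would contain $z$, and this ancestor is a union of smaller tiles. Hence the cells partition $\Omega$. A point on the relative boundary of a cell has its own cell in the same dyadic grid or a finer one, so that boundary is a union of cells.

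Triangulate the cells in order of increasing dimension, coning the boundary of each from its centre. The simplices in a tile $Q$ have their vertices on the grid that divides each side of $Q$ into four parts. Up to scaling $Q$, only finitely many such simplices exist, and this gives $\gamma$.
\end{proof}

We call such a triangulation an \emph{$h$-mesh}. Simplices are closed, and have any dimension unless stated otherwise.

\begin{obs}\label{packing}
Let $R\ge1$ and $s>0$. If $Y\subseteq\Omega$ has diameter at most $Rs$, and $s/R\le h\le Rs$ on $Y$, then $Y$ meets $O_R(1)$ simplices of any $h$-mesh. In particular, each point lies in $O(1)$ simplices.
\end{obs}

\begin{proof}
The $d$-simplices that meet $Y$ lie within distance $Rs$ of $Y$ and contain disjoint open balls of radius $\gamma s/R$. Compare volumes.
\end{proof}

\subsection{Refining Towards a Peak}

Fix a $k$-representation of a graph $G$ in $\R^d$. Let $\Gamma:=k+16k^2/\gamma^2$, and choose $\Omega$ to contain every $z_v$ and to have side $\Lambda>\Gamma\max_v r_v$. We construct $1$-Lipschitz functions $h_0>h_1>\cdots>0$, starting from $h_0\equiv\Lambda$, and we let $M_t$ be an $h_t$-mesh. The step from $h_t$ to $h_{t+1}$ is \emph{round $t$}. A vertex $v$ of $G$ is \emph{active} in round $t$ if $r_v<h_t(z_v)$.

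Suppose that $h_t$ has been defined. Let $\sigma$ be a $d$-simplex of $M_t$, with centroid $o$, and let $\ell=\ell_\sigma:=\max_\sigma h_t$. Then $\ell/2\le h_t\le\ell$ on $\sigma$. A \emph{candidate} for $\sigma$ is an active vertex $v$ with $r_v\le\ell$, wherever $z_v$ may be. In particular, every active vertex with $z_v\in\sigma$ is a candidate. The \emph{score} of a candidate $v$ is
\[
\sqrt{r_v/\ell}-\frac{2|z_v-o|}{\gamma\ell}\enspace.
\]
We choose a point $p_\sigma$ and a number $\rho_\sigma\in(0,1]$ as follows.
\begin{itemize}[nosep]
\item If some score is non-negative, choose a candidate $v$ of maximum score and call it the \emph{peak} of $\sigma$. Set $p_\sigma:=z_v$ and $\rho_\sigma:=r_v/\ell$.
\item Otherwise, no candidate is centred at $o$. Set $p_\sigma:=o$, and take $\rho_\sigma$ so small that $|z_v-o|\ge\rho_\sigma\ell$ for every candidate $v$.
\end{itemize}
In both cases $|p_\sigma-o|\le\gamma\ell/2$, and every candidate $u$ satisfies
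\begin{equation}\label{peak}
\sqrt{r_u/\ell}\le\sqrt{\rho_\sigma}+\frac{2|z_u-p_\sigma|}{\gamma\ell}\enspace.
\end{equation}

For a vertex $x$ of $M_t$, let $\lambda_x$ be the function that is affine on each simplex, equals $1$ at $x$, and equals $0$ at the other vertices. If $x$ is a vertex of $\sigma$, then $\lambda_x(o)=1/(d+1)$ and $\lambda_x$ is non-negative and affine on the ball of radius $\gamma\ell$ about $o$. Hence
\begin{equation}\label{central}
\lambda_x(p_\sigma)\ge\frac{1}{2(d+1)}\enspace.
\end{equation}

For each simplex $\tau$ of dimension less than $d$, let $p_\tau$ be its centroid. Subdivide $M_t$ into the \emph{chambers} $\operatorname{conv}\{p_{\tau_0},\ldots,p_{\tau_d}\}$, one for each chain $\tau_0\subset\cdots\subset\tau_d$ of simplices with $\dim\tau_i=i$. For $z$ in such a chamber, write $z=\sum_{i=0}^d\alpha_i(z)p_{\tau_i}$ in barycentric coordinates. Each $\alpha_i$ is a well-defined continuous function on $\Omega$. On the set where $\alpha_i>0$, the simplex $\tau_i$ depends only on $z$ and is locally constant; we denote it by $\tau_{t,i}(z)$.

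Let $\alpha:=(\alpha_0,\ldots,\alpha_{d-1})$, so that $\|\alpha\|=1-\alpha_d$. For $z$ and $z'$ in one chamber of $\sigma$,
\begin{equation}\label{coordinates}
|z-z'|\le\ell\,\|\alpha(z)-\alpha(z')\|\qquad\text{and}\qquad |z-p_\sigma|\le\ell\,\|\alpha(z)\|\enspace.
\end{equation}
By \eqref{central}, each chamber of $\sigma$ has volume at least $\vol(\sigma)/(2(d+1)!)$. So there is a constant $\kappa=\kappa(d)$ such that all the functions $\alpha_0,\ldots,\alpha_d$ and $\lambda_x$ are $(\kappa/\ell)$-Lipschitz on $\sigma$.

On $\sigma$ we now define
\begin{equation}\label{definition}
\varphi_t:=\max\{\|\alpha\|^2,\rho_\sigma\},\qquad
b_t=(b_{t,0},\ldots,b_{t,d-1}):=\frac{3d\,\alpha}{\varphi_t},\qquad
h_{t+1}:=\eps\,\varphi_t\,h_t\enspace,
\end{equation}
where $\eps=\eps(d)\in(0,1/11]$ is fixed in the next lemma. Since $\varphi_t=1$ on the boundary of $\sigma$, these functions are continuous on all of $\Omega$. Let $\eta:=1/(24d(d+1))$.

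\begin{lem}\label{slow}
If $\eps$ is small enough in terms of $d$, then $h_{t+1}$ is $1$-Lipschitz. Moreover, for all $z,z'\in\Omega$ with $|z-z'|\le h_{t+1}(z)/2$, all $i$, and all vertices $x$ of $M_t$,
\[
|b_{t,i}(z)-b_{t,i}(z')|\le\tfrac14\qquad\text{and}\qquad|\lambda_x(z)-\lambda_x(z')|<\eta\enspace.
\]
\end{lem}

\begin{proof}
We bound local Lipschitz constants within a $d$-simplex $\sigma$. That of $\varphi_t$ is at most $2\kappa\|\alpha\|/\ell$, so that of $h_{t+1}$ is at most $\eps(1+2\kappa)\le1$. That of $b_{t,i}$ is at most
\[
3d\left(\frac{\kappa}{\ell\varphi_t}+\frac{2\kappa\|\alpha\|^2}{\ell\varphi_t^2}\right)\le\frac{9d\kappa}{\ell\varphi_t}\le\frac{9d\kappa\eps}{h_{t+1}}\enspace,
\]
and that of $\lambda_x$ is at most $\kappa/\ell\le\kappa\eps/h_{t+1}$. On the segment $zz'$ we have $h_{t+1}\ge h_{t+1}(z)/2$. Integrating along this segment bounds the two differences by $9d\kappa\eps$ and $\kappa\eps$.
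\end{proof}

This completes the construction of the meshes. Since $h_{t+1}\le h_t/11$, each vertex $v$ is active in exactly the rounds $0,\ldots,t(v)-1$, for some integer $t(v)\ge1$.

The next three lemmas record what \eqref{definition} achieves. First, although $\sigma$ may meet arbitrarily many simplices of $M_{t+1}$, the value of $b_t$ tells them apart up to bounded ambiguity. The reason is that $\alpha\mapsto\alpha/\varphi_t$ is a dilation near $p_\sigma$ and an inversion elsewhere.

\begin{lem}\label{levels}
Let $\sigma$ be a $d$-simplex of $M_t$, let $q\in\R^d$, and let $R\ge1$. Then the set $\{z\in\sigma:\|b_t(z)-q\|\le R\}$ meets $O_R(1)$ simplices of $M_{t+1}$.
\end{lem}

\begin{proof}
Split the set into $O(1)$ parts, according to the chamber and to whether $\|\alpha\|^2\le\rho_\sigma$. Let $z$ and $z'$ lie in one part. Write $\alpha$, $\varphi$ and $a:=\alpha/\varphi$ for the values at $z$, and use primes for the values at $z'$. Then $\|a-a'\|\le2R/(3d)\le R$.

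If $\|\alpha\|^2\le\rho_\sigma$, then $\varphi=\varphi'$ and $\|\alpha-\alpha'\|\le R\varphi$. Otherwise $\varphi=\|a\|^{-2}$ and $\varphi'=\|a'\|^{-2}$. In this case $\|a\|,\|a'\|\ge1$, so these two norms are within a factor $1+R$ of each other, and
\[
\|\alpha-\alpha'\|\le\varphi\|a-a'\|+|\varphi-\varphi'|\,\|a'\|\le R\varphi+R\varphi\,\frac{\|a\|+\|a'\|}{\|a'\|}\le R(3+R)\varphi\enspace.
\]
In both cases, \eqref{coordinates} gives $|z-z'|=O_R(h_{t+1}(z))$, and $h_{t+1}(z')$ is within a factor $2(1+R)^2$ of $h_{t+1}(z)$. Apply Observation~\ref{packing} to each part.
\end{proof}

Say that round $t$ is \emph{quiet} at $z$ if $b_{t,i}(z)<3$ for all $i$. The second lemma shows that each quiet round uses up one ball.

\begin{lem}\label{quiet}
For each vertex $u$ of $G$, at most $k$ of the rounds $0,\ldots,t(u)-1$ are quiet at $z_u$.
\end{lem}

\begin{proof}
Let $t$ be such a round, and let $\sigma$ be a $d$-simplex of $M_t$ containing $z_u$. At $z_u$ we have $\|\alpha\|<\varphi_t$. Since $\|\alpha\|^2\le\|\alpha\|$, this means that $\|\alpha\|<\rho_\sigma$. By \eqref{coordinates}, $|z_u-p_\sigma|<\rho_\sigma\ell$. As $u$ is a candidate, $\sigma$ must have a peak $v$, and $z_u\in B_v$. Furthermore $h_{t+1}(z_v)\le\eps\rho_\sigma\ell\le r_v$, so $t(v)=t+1$. Different quiet rounds therefore give different vertices $v$ with $z_u\in B_v$.
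\end{proof}

The third lemma shows that the mesh never jumps far below the scale of an active vertex. Let $\beta:=\eps\gamma^2/72$.

\begin{lem}\label{overshoot}
Let $v$ be active in round $t$, and let $y\in\Omega$. Suppose that either
\textup{(i)} $y=z_v$; or
\textup{(ii)} $h_t(z_v)>\Gamma r_v$ and $|y-z_v|\le kr_v$.
Then $h_{t+1}(y)\ge\beta r_v$.
\end{lem}

\begin{proof}
Let $\sigma$ be a $d$-simplex of $M_t$ containing $y$, and let $\mu:=r_v/\ell$. In case (i), $\mu\le1$. In case (ii), $\ell\ge h_t(y)\ge(\Gamma-k)r_v$, so $\mu\le\gamma^2/(16k^2)$. Thus $v$ is a candidate for $\sigma$, and in both cases $2|y-z_v|/(\gamma\ell)\le\sqrt\mu/2$. By \eqref{peak} and \eqref{coordinates},
\[
\sqrt\mu\le\sqrt{\rho_\sigma}+\frac{2\|\alpha(y)\|}{\gamma}+\frac{\sqrt\mu}{2}\le\frac{3\sqrt{\varphi_t(y)}}{\gamma}+\frac{\sqrt\mu}{2}\enspace.
\]
Hence $\varphi_t(y)\ge\gamma^2\mu/36$, and $h_{t+1}(y)\ge\eps\varphi_t(y)\ell/2\ge\beta r_v$.
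\end{proof}

\subsection{The Proof}

We first outline the argument. The nodes of our trees are words, each adjacent to its one-letter extensions. Every point $z\in\Omega$ carries $d$ words, initially empty. In round $t$ we append to the $i$th word a block of about $b_{t,i}(z)$ letters, beginning with a colour assigned to the simplex $\tau_{t,i}(z)$. The block shrinks to nothing before this simplex changes, so nearby points carry nearby words. A vertex $v$ is labelled by the words at $z_v$ once the mesh has reached the scale $r_v$.

Using one tree for each dimension of face is a standard device in dimension theory (compare \cite{Dran}), and it normally costs $d+1$ trees. We have no tree for the $d$-dimensional faces. The price is that nothing is appended close to the points $p_\sigma$. Lemma~\ref{quiet} ensures that each vertex pays this price at most $k$ times, and Lemma~\ref{levels} lets the lengths of the blocks record the position within $\sigma$. The remaining difficulty is to keep the alphabet finite. This is the problem solved by the ``diary'' of \cite{BDS} in the hyperbolic setting; here a greedy colouring suffices.

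We now give the details. Words are finite sequences of non-negative integers. The distance between two words is their distance in the tree just described, and the distance between two $d$-tuples of words is the maximum over the coordinates $i\in\{0,\ldots,d-1\}$. Simplices of different meshes are regarded as different. Each simplex $\tau$ will be given a \emph{colour} $\chi(\tau)\ge1$. The next two lemmas hold for every choice of colours.

Fix one vertex of each simplex as its \emph{anchor}. For $z\in\Omega$, let $x_{t,i}(z)$ be the anchor of $\tau_{t,i}(z)$ if $b_{t,i}(z)\ge1/2$. Otherwise, let $x_{t,i}(z)$ be a vertex $x$ of $M_t$ that maximizes $\lambda_x(z)$. Define maps $F_t$ from $\Omega$ to $d$-tuples of words by letting every $F_0(z)_i$ be empty, and
\begin{equation}\label{words}
F_{t+1}(z)_i:=F_t(x_{t,i}(z))_i\;\underbrace{\chi(\tau_{t,i}(z))\,0\cdots0}_{\lfloor b_{t,i}(z)\rfloor\text{ letters}}\enspace.
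\end{equation}
The appended \emph{block} is empty when $b_{t,i}(z)<1$.

\begin{lem}\label{lipschitz}
If $z,z'\in\Omega$ and $|z-z'|\le h_t(z)/2$, then $\dist(F_t(z),F_t(z'))\le1$. Moreover, $x_{t,i}(z)$ and $z$ always lie in a common simplex of $M_t$.
\end{lem}

\begin{proof}
We first show that $x:=x_{t,i}(z)$ satisfies $\lambda_x(z)\ge\eta$, which implies the second statement. If $b_{t,i}(z)<1/2$, then $\lambda_x(z)\ge1/(d+1)$. Now suppose that $b_{t,i}(z)\ge1/2$. If $\alpha_d(z)\ge1/2$, then \eqref{central} gives $\lambda_x(z)\ge1/(4(d+1))$. If $\alpha_d(z)<1/2$, then $\varphi_t(z)\ge1/4$, so $\alpha_i(z)\ge1/(24d)$ and $\lambda_x(z)\ge\alpha_i(z)/(i+1)\ge\eta$.

The first statement is trivial for $t=0$. Assume it for $t$, let $|z-z'|\le h_{t+1}(z)/2$, and fix $i$. Suppose that $b_{t,i}$ is at least $1$ at $z$ or at $z'$. By Lemma~\ref{slow}, it is at least $1/2$ on the whole segment $zz'$, so $\tau_{t,i}$ is constant there. The two words in \eqref{words} then agree, except that their blocks may differ in length by $1$.

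Otherwise both blocks are empty. Let $x:=x_{t,i}(z)$ and $x':=x_{t,i}(z')$. By Lemma~\ref{slow}, both $\lambda_x(z)$ and $\lambda_{x'}(z)$ are positive. So $x$ and $x'$ lie in a common simplex of $M_t$, and the inductive hypothesis applies to them.
\end{proof}

In particular,
\begin{equation}\label{oneround}
\dist(F_t(z),F_{t+1}(z))\le1+\|b_t(z)\|\enspace.
\end{equation}

The word $F_t(z)_i$ need not be a prefix of $F_{t+1}(z)_i$. To obtain words that only grow, we discard their unstable ends. For a simplex $\tau$ of $M_t$, let $U(\tau):=\{y\in\Omega:|y-p_\tau|\le h_t(p_\tau)/2\}$. Let $\key(\tau)_i$ be the longest common prefix of the words $F_t(y)_i$ with $y\in U(\tau)$. By Lemma~\ref{lipschitz}, each of these words consists of $\key(\tau)_i$ followed by at most two letters. Say that $\tau$ is \emph{near} $z$ if some $d$-simplex of $M_t$ contains both $\tau$ and $z$. In that case $z\in U(\tau)$.

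\begin{lem}\label{keys}
Let $\pi\in M_t$ and $\tau\in M_{t+1}$ both be near $z$. Then, for each $i$, we have $\key(\tau)_i=\key(\pi)_i\,w_i$ for a word $w_i$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $|w_i|$ differs from $\lfloor b_{t,i}(z)\rfloor$ by at most $2$;
\item every letter of $w_i$ after the third is $0$; and
\item if $b_{t,i}(z)\ge3$, then $w_i$ contains the letter $\chi(\tau_{t,i}(z))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s:=h_t(p_\pi)$, so that $|z-p_\pi|\le s/10$ and $h_t(z)\le1.1s$. Let $y\in U(\tau)$. Then
\[
|y-z|\le h_{t+1}(p_\tau)/2+h_{t+1}(z)/10\le h_{t+1}(z)\le s/10\enspace.
\]
Thus $|y-p_\pi|\le s/5$. By Lemma~\ref{lipschitz}, $|x_{t,i}(y)-y|\le h_t(y)/10\le0.12s$, and so $x_{t,i}(y)\in U(\pi)$. By \eqref{words}, $\key(\pi)_i$ is a prefix of $F_{t+1}(y)_i$. This holds for every $y\in U(\tau)$, so $\key(\pi)_i$ is a prefix of $\key(\tau)_i$.

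Now take $y=z$. The word $F_{t+1}(z)_i$ consists of $\key(\pi)_i$, then at most two letters, then the block. Deleting at most two letters from its end gives $\key(\tau)_i$. Properties (i)--(iii) follow.
\end{proof}

A simplex $\tau\in M_t$ is \emph{live} if it is near $z_u$ for some vertex $u$ with $t\le t(u)$. The keys of $M_t$ depend only on the colours in $M_0,\ldots,M_{t-1}$, so we may colour the meshes in order, one simplex at a time. Give each live simplex the least positive integer not yet used on a live simplex, of any mesh, with the same key. Give every other simplex the colour $1$. Thus \emph{a live simplex, together with its mesh, is determined by its key and its colour}.

\begin{lem}\label{count}
There is an integer $N=N(d,k)$ such that at most $N$ live simplices have any given key. Consequently, every colour is at most $N$.
\end{lem}

\begin{proof}
Fix a key $K$. We show that a live simplex $\tau\in M_t$ with key $K$ is determined by a bounded number of choices, each with $O(1)$ options. Let $\tau$ be near $z:=z_u$, where $t\le t(u)$. We repeatedly use the following consequence of Lemma~\ref{levels} with $q=0$:
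\begin{quote}
$(*)$ If round $j$ is quiet at $z$, and a $d$-simplex of $M_j$ containing $z$ is known, then every simplex of $M_{j+1}$ containing $z$ belongs to a known list of length $O(1)$.
\end{quote}

Suppose first that all rounds before $t$ are quiet at $z$. Then $t\le k$ by Lemma~\ref{quiet}. The mesh $M_0$ has $O(1)$ simplices by Observation~\ref{packing}. So $(*)$ leaves $O(1)$ options for $\tau$.

Otherwise, let $s<t$ be the last round before $t$ that is not quiet at $z$. By Lemma~\ref{quiet}, $t-s\le k+1$. Pick $i$ with $b_{s,i}(z)\ge3$, and let $\pi:=\tau_{s,i}(z)$. This simplex is near $z$, so it is live. Pick any simplex near $z$ in each mesh between $M_s$ and $M_t$. By Lemma~\ref{keys}, for each coordinate $j$,
\[
K_j=\key(\pi)_j\;w^s_j\,w^{s+1}_j\cdots w^{t-1}_j\enspace,
\]
where the words $w_j^{s+1},\ldots,w_j^{t-1}$ come from quiet rounds and so have length at most $4$. Choose the value of $t-s$ and the lengths of these words. Deleting the words reveals $K'_j:=\key(\pi)_j\,w_j^s$.

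Again by Lemma~\ref{keys}, either $|w^s_j|\le4$, or the last non-zero letter of $K'_j$ is among the first three letters of $w^s_j$. So there are at most $8$ options for the place where $w_j^s$ begins. Choosing this place for every $j$ reveals $\key(\pi)$ and all the words $w^s_j$. The colour $\chi(\pi)$ is one of the first three letters of one of these words, which gives at most $3d$ options. The key and the colour determine $\pi$ and $s$.

One of the $O(1)$ $d$-simplices of $M_s$ that contain $\pi$ also contains $z$; choose it. The lengths $|w_j^s|$ determine every coordinate of $b_s(z)$ to within $3$. By Lemma~\ref{levels}, there are $O(1)$ options for a $d$-simplex of $M_{s+1}$ containing $z$. At most $k$ applications of $(*)$ now leave $O(1)$ options for $\tau$.

None of these counts depends on the number of colours used, so the total is bounded in terms of $d$ and $k$.
\end{proof}

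\begin{proof}[Proof of Theorem~\ref{balls}]
For each vertex $v$, choose a $d$-simplex $\sigma_v$ of $M_{t(v)}$ that contains $z_v$, and let $f(v):=\key(\sigma_v)$. By Lemma~\ref{count}, all letters lie in $\{0,\ldots,N\}$. So $f$ maps $V(G)$ into a strong product of $d$ finite trees of maximum degree at most $N+2$. By Lemma~\ref{stretch}, it is enough to show that $f$ is an $(O(1),O(1))$-map.

Each $\sigma_v$ is live. Its diameter is at most $h_{t(v)}(z_v)/10<r_v$, so $\sigma_v\subseteq B_v$. Hence each simplex is chosen by at most $k$ vertices, and $f$ takes each value at most $kN$ times.

Now let $uv$ be an edge of $G$, and let $s\ge1$ be least with $h_s(z_v)\le\Gamma r_v$. We have $h_{s-1}(z_u)>(\Gamma-k)r_v\ge r_u$, so both $u$ and $v$ are active in round $s-1$. By Lemma~\ref{overshoot}(ii),
\[
\beta r_v\le h_s\le(\Gamma+k)r_v\qquad\text{on the segment }z_uz_v\enspace.
\]
This segment has length at most $kr_v$, so Lemma~\ref{lipschitz} gives $\dist(F_s(z_u),F_s(z_v))\le\lceil2k/\beta\rceil$.

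Let $w\in\{u,v\}$. Since $h_s(z_w)\le k(\Gamma+k)r_w$, we have $0\le t(w)-s=O(1)$. For $s\le t<t(w)$, Lemma~\ref{overshoot}(i) gives
\[
\|b_t(z_w)\|\le\frac{3d}{\varphi_t(z_w)}=\frac{3d\eps\,h_t(z_w)}{h_{t+1}(z_w)}\le\frac{3d\eps\,k(\Gamma+k)}{\beta}=O(1)\enspace.
\]
By \eqref{oneround}, $F_s(z_w)$ is within distance $O(1)$ of $F_{t(w)}(z_w)$, which is within distance $2$ of $f(w)$. Therefore $\dist(f(u),f(v))=O(1)$.
\end{proof}

\section{Proofs of Theorems~\ref{planar} and~\ref{minor}}

In this section $\theta:=\theta_2$.

\subsection{Folding}

Given labellings of the components of a graph, we can join their first trees in a chain, and likewise their second trees. This gives:

\begin{obs}\label{components}
If every component $G'$ of $G$ has $\theta(G')\le c$, then $\theta(G)\le c+2$.
\end{obs}

\begin{lem}\label{fold}
For every $S\subseteq V(G)$, the graph $G$ has a $(2,4^{|S|}\theta(G))$-labelling that is constant on $S$. If $G$ has maximum degree at most $\Delta$ and $A\subseteq V(G)$, then $\theta(G)\le4^{\Delta|A|}\theta(G-A)+|A|$.
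\end{lem}

\begin{proof}
Given a path $x_0,\ldots,x_m$ in a tree, identify $x_j$ with $x_{m-j}$ for every $j$, and discard loops and parallel edges. The result is a tree, the maximum degree has at most doubled, and the quotient map is at most two-to-one. Doing this in both trees of a $(2,c)$-labelling gives a $(2,4c)$-labelling in which two prescribed labels have been merged. Repeating this proves the first statement. For the second, apply the first to $G-A$ and $S:=N_G(A)$, and give all vertices of $A$ the label of $S$ (or any one label, if $S$ is empty).
\end{proof}

\subsection{Surfaces}

For planar graphs, the representations we need can be obtained from circle packings and the Ring Lemma \cite{RodinSullivan}. To treat all surfaces at once, we map the surface to the sphere by a meromorphic function of bounded degree. This idea was used for eigenvalue bounds on graphs by Kelner \cite{Kelner}. We need a distortion estimate of a classical kind for multivalent functions.

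\begin{lem}\label{distortion}
Let $U$ be a connected Riemann surface, let $K\subseteq U$ be compact, let $D\subseteq K$ be a non-empty open subset of $U$, and let $p\ge1$. Then there is a $\delta>0$ such that, for every holomorphic $\psi:U\to\mathbb{C}$ that takes each value at most $p$ times, $\psi(D)$ contains a disc of radius $\delta\diam\psi(K)$.
\end{lem}

\begin{proof}
Suppose not. After translating and scaling, there are such functions $\psi_1,\psi_2,\ldots$ with $0\in\psi_n(K)$ and $\diam\psi_n(K)=1$, for which the inradius of $\psi_n(D)$ tends to $0$. Pass to a subsequence along which each of the at most $2p$ points of $\psi_n^{-1}(\{0,1\})$ either converges or leaves every compact set. Let $E$ be the finite set of limits.

By Montel's theorem, holomorphic functions omitting $0$ and $1$ form a normal family. So a further subsequence converges locally uniformly on the connected set $U\setminus E$, either to a holomorphic function or to $\infty$. The latter is impossible, since $|\psi_n|\le1$ on $D$. The maximum principle, applied on small discs about the points of $E$, gives locally uniform convergence on all of $U$. The limit $\psi$ has $\diam\psi(K)=1$, so it is not constant. By Rouch\'e's theorem, some fixed disc lies in $\psi_n(D)$ for all large $n$. This is a contradiction.
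\end{proof}

\begin{lem}\label{surface}
If $G$ has Euler genus at most $g$ and maximum degree at most $\Delta$, then $\theta(G)$ is bounded by a function of $g$ and $\Delta$.
\end{lem}

\begin{proof}
By Observation~\ref{components}, we may assume that $G$ is connected, has at least three vertices, and is cellularly embedded in a closed surface $\Sigma$ of Euler genus at most $g$. Triangulate each face by a zigzag, which adds at most two edges at each corner, and then subdivide barycentrically twice. This gives a simplicial triangulation $J$ of $\Sigma$ of maximum degree $O(\Delta)$, and a $(4,1)$-map from $G$ to $J$. By Lemma~\ref{stretch}, it suffices to bound $\theta(J)$.

Let $\tilde\Sigma$ be $\Sigma$ if $\Sigma$ is orientable, and its orientable double cover otherwise. Let $\tilde J$ be the lift of $J$. Making every triangle equilateral with unit sides turns $\tilde\Sigma$ into a compact Riemann surface of genus at most $g$. By the Riemann--Roch theorem, it has a non-constant meromorphic function $\psi$ of degree at most $g+1$.

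In the non-orientable case, the deck transformation $\iota$ is antiholomorphic, so $\psi^*:=\overline{\psi\circ\iota}$ is meromorphic. At least one of $\psi+\psi^*$ and $\mathrm{i}(\psi-\psi^*)$ is non-constant. Replace $\psi$ by it, so that $\psi\circ\iota=\overline\psi$. In either case, $\psi$ now has degree at most $p:=2g+2$.

For a vertex $x$ of $\tilde J$, let $U_x$ be its open star, and let $D_x$ be the set of points at distance less than $1/3$ from $x$. Let $A$ be the set of vertices of $J$ that have a lift whose open star contains a pole of $\psi$. Then $|A|\le3p$. For each lift $x$ of a vertex of $J-A$, let $B_x$ be a largest open disc in $\psi(D_x)$. The sets $D_x$ are disjoint, so no point lies in more than $p$ of these discs.

Let $xy$ be a lift of an edge of $J-A$. Apply Lemma~\ref{distortion} with $U:=U_x\cup U_y$, with $K$ the closure of $D_x\cup D_y$, and with $D\in\{D_x,D_y\}$. Up to conformal equivalence, $(U,K,D)$ belongs to a finite list that depends only on $\Delta$. So one constant $\delta=\delta(g,\Delta)$ works for all edges. The radii of $B_x$ and $B_y$ lie between $\delta\diam\psi(K)$ and $\diam\psi(K)$, and their centres are at distance at most $\diam\psi(K)$.

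In the orientable case we have found a $k$-representation of $J-A$ in $\R^2$, with $k:=\max\{p,\lceil1/\delta\rceil\}$. In the non-orientable case, choose $B_{\iota(x)}$ to be the complex conjugate of $B_x$, and represent each vertex by one of its two discs whose centre has non-negative imaginary part. Folding the plane along the real axis does not increase distances, so this is again a $k$-representation. Theorem~\ref{balls} bounds $\theta(J-A)$, and Lemma~\ref{fold} then bounds $\theta(J)$.
\end{proof}

\subsection{Vortices}

A graph $J$ is \emph{$a$-almost-embeddable} if there is a set $A$ of at most $a$ vertices such that $J-A=J_0\cup J_1\cup\cdots\cup J_m$, where $m\le a$ and
\begin{enumerate}[label=(\roman*),nosep]
\item $J_0$ is embedded in a surface of Euler genus at most $a$, and the \emph{vortices} $J_1,\ldots,J_m$ are pairwise vertex-disjoint;
\item the surface contains disjoint closed discs $D_1,\ldots,D_m$, where $D_i$ meets $J_0$ exactly in $V(J_0)\cap V(J_i)$, and these vertices lie on the boundary of $D_i$ in some order $u_1,\ldots,u_n$; and
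\item $J_i$ has a path decomposition $(P_1,\ldots,P_n)$ of width at most $a$ with $u_j\in P_j$ for each $j$.
\end{enumerate}
In a tree decomposition $(C_x:x\in V(T))$ of $G$, the \emph{adhesion set} of an edge $xy$ of $T$ is $C_x\cap C_y$. The \emph{torso} at $x$ is obtained from $G[C_x]$ by making each adhesion set at $x$ a clique. We use the Graph Minor Structure Theorem in the following form.

\begin{thm}[Robertson and Seymour \cite{RS}; see also \cite{DKMW}]\label{structure}
For every graph $X$ there is an integer $a\ge1$ such that every $X$-minor-free graph has a tree decomposition whose adhesion sets have size at most $a$ and whose torsos are $a$-almost-embeddable.
\end{thm}

\begin{lem}\label{vortex}
If $H$ is a subgraph of an $a$-almost-embeddable graph $J$, and $H$ has maximum degree at most $\Delta$, then $\theta(H)$ is bounded by a function of $a$ and $\Delta$.
\end{lem}

\begin{proof}
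By Lemma~\ref{fold}, we may assume that $H$ avoids $A$. Map each vertex of $J_0$ to itself, and map each other vertex $w$ of a vortex to some $u_j$ with $w\in P_j$. Each fibre has size at most $a+1$. Keep the edges of $H\cap J_0$ as drawn. Draw each remaining edge of $H\cap J_i$ as a chord of $D_i$ between the images of its ends, ignoring loops and repeated edges. Do this so that two chords cross only if their ends alternate, and then exactly once, and so that no three chords cross at one point.

Say that a chord $u_ju_{j'}$ \emph{passes over} $q$ if $j<q<j'$. The corresponding edge of $H$ then has an end in $P_q$, so at most $(a+1)\Delta$ chords pass over any $q$. A chord that crosses $u_ju_{j'}$ passes over $j$ or $j'$. Hence each chord has at most $2(a+1)\Delta$ crossings.

Replace each crossing by a vertex. The resulting graph $H'$ has Euler genus at most $a$ and maximum degree at most $\max\{4,(a+1)\Delta\}$, and we have a $(2(a+1)\Delta+1,\,a+1)$-map from $H$ to $H'$. Apply Lemmas~\ref{surface} and~\ref{stretch}.
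\end{proof}

\subsection{The Proofs}

\begin{proof}[Proof of Theorem~\ref{planar}]
Let $G$ have Euler genus $g$ and maximum degree $\Delta$. Replace each vertex by a binary tree of height at most $\lceil\log_2\Delta\rceil$, whose leaves take over the incident edges in their cyclic order. The resulting graph $G'$ has maximum degree at most $3$ and embeds in the same surface. By Lemma~\ref{surface}, $\theta(G')$ is bounded in terms of $g$. Sending each vertex to the root of its tree is a $(2\lceil\log_2\Delta\rceil+1,\,1)$-map from $G$ to $G'$. By Lemma~\ref{stretch}, $\theta(G)\le\Delta^{O_g(1)}$.
\end{proof}

The last proof uses a recursion on sets with small boundary, in the style of the tree-partition theorem of Ding and Oporowski \cite{DO}.

\begin{proof}[Proof of Theorem~\ref{minor}]
Let $G$ be $X$-minor-free with maximum degree at most $\Delta$, where $\Delta\ge1$. By Observation~\ref{components}, we may assume that $G$ is connected. Let $(C_x:x\in V(T))$ and $a$ be given by Theorem~\ref{structure}, and root $T$ arbitrarily. For $U\subseteq V(G)$, let $\partial U$ be the set of vertices of $U$ that have a neighbour outside $U$. We prove the following for a suitable constant $c=c(a,\Delta)$.

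\begin{quote}
Let $U\subseteq V(G)$ be non-empty, with at most $2a\Delta$ edges leaving it. Then there is a map $f$ from $U$ to pairs of words over the alphabet $\{1,\ldots,c\}\cup\{\star_1,\ldots,\star_{c\Delta}\}$ such that
(a)~both words are empty on $\partial U$;
(b)~adjacent vertices have images at distance at most $2$; and
(c)~each value is taken at most $c$ times.
\end{quote}
The theorem follows from the case $U=V(G)$ and Lemma~\ref{stretch}. We use induction on $|U|$.

Let $S:=\partial U$, or let $S$ consist of any one vertex of $U$ if $\partial U$ is empty. For each vertex of $S$, pick a node of $T$ whose bag contains it. Let $Z$ be the closure of these nodes under taking lowest common ancestors. Then $|Z|\le2|S|\le4a\Delta$, and each component of $T-Z$ is joined to $Z$ by at most two edges. Let $Y:=U\cap\bigcup_{x\in Z}C_x$, so that $S\subseteq Y$.

Call the vertex-sets of the components of $G[U\setminus Y]$ \emph{pieces}. A piece $U'$ avoids $\partial U$, so $N_G(U')\subseteq Y$. The nodes whose bags meet $U'$ all lie in one component $T'$ of $T-Z$. So $N_G(U')$ is covered by the adhesion sets of the at most two edges between $T'$ and $Z$. Thus $|N_G(U')|\le2a$, at most $2a\Delta$ edges leave $U'$, and the inductive hypothesis gives a map $f_{U'}$ on $U'$.

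Let $H$ be obtained from $G[Y]$ by making $N_G(U')$ a clique for every piece $U'$. Its maximum degree is at most $2a\Delta$. We claim that $\theta(H)$ is bounded in terms of $a$ and $\Delta$. Let $T_Z$ be the smallest subtree of $T$ containing $Z$. All its leaves and branching nodes are in $Z$, so at most $2|Z|$ of its edges have an end in $Z$. Let $W$ be the set of vertices of $Y$ in the adhesion sets of these edges. Then $|W|\le2a|Z|$, and each vertex of $Y\setminus W$ lies in exactly one bag $C_x$ with $x\in Z$.

Consider an edge of $H-W$. Either it is an edge of $G[C_x]$ for some $x\in Z$, or both its ends lie in adhesion sets of edges between $Z$ and a single component $T'$ of $T-Z$. In the second case only one edge joins $T'$ to $Z$, because two such edges would both belong to $T_Z$. So in either case we have an edge of the torso at a node of $Z$. It follows that $H-W$ is a disjoint union of subgraphs of torsos. The claim now follows from Lemma~\ref{vortex}, Observation~\ref{components} and Lemma~\ref{fold}.

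By Lemma~\ref{fold}, $H$ has a $(2,c)$-labelling $f$ that is constant on $S$, where $c$ depends only on $a$ and $\Delta$. This defines the constant $c$. Root the two trees at the label of $S$, and name their nodes by words over $\{1,\ldots,c\}$.

It remains to extend $f$ from $Y$ to $U$. For each piece $U'$, choose $y(U')\in N_G(U')$, which is possible since $G$ is connected. At most $c\Delta$ pieces have the same value of $f(y(U'))$. Give such pieces different letters $\star(U')\in\{\star_1,\ldots,\star_{c\Delta}\}$. For $v\in U'$ and each coordinate $i$, define
\[
f(v)_i:=f(y(U'))_i\;{\star}(U')\;f_{U'}(v)_i\enspace.
\]
Property (a) holds by the choice of roots. Property (b) is clear for edges within $Y$ or within a piece. If $v\in U'$ is adjacent to $y'\in Y$, then $v\in\partial U'$, so $f(v)$ is at distance $1$ from $f(y(U'))$. Since $y(U')$ and $y'$ are equal or adjacent in $H$, property (b) holds for this edge too. Finally, labels on $Y$ contain no star. For any other label, the prefixes up to and including the first star determine the piece, and the remainder is the label under $f_{U'}$. This gives (c).
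\end{proof}

\section{Open Problems}

By Lemma~\ref{stretch}, the conclusion of Theorem~\ref{minor} passes to several classes that are not minor-closed. These include fixed powers of bounded-degree minor-free graphs, and bounded-degree graphs drawn on a fixed surface with a bounded number of crossings per edge. This suggests the following question.

\begin{quote}
Let $G$ be a subgraph of $H\boxtimes P$, where $P$ is a path. Is $\theta_2(G)$ bounded by a function of the treewidth of $H$ and the maximum degree of $G$?
\end{quote}

Our proof refines space at the same rate in every direction, and we do not see how to adapt it to this setting. It also makes no attempt to keep the trees small, which leaves a second question.

\begin{quote}
For fixed $\Delta$ and a suitable constant $c$, can the trees in Theorem~\ref{planar} be chosen so that $|V(T_1)|\cdot|V(T_2)|=O(|V(G)|)$?
\end{quote}

\end{document}
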